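\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the sharp reverse triangle inequality\\ for Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pritsker, Saff and Wise proved a sharp reverse triangle inequality for Riesz potentials of order $0<\alpha\le2$ on every compact set of positive capacity. Their proof uses $\alpha$-superharmonic functions, the Riesz decomposition theorem, the domination principle, explicit equilibrium measures of balls, and Fekete points. We prove the full theorem, including sharpness, with none of these. We use one first-variation argument, Frostman's maximum principle, and an inversion. The proof treats all $\alpha$ at once and gives a stronger, multiplicative inequality.
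\end{abstract}

\section{Introduction}

Let $N\ge2$, $0<\alpha\le2$ and $\alpha<N$. Put $s=N-\alpha$ and $K(x,y)=|x-y|^{-s}$. A \emph{measure} is a finite positive Borel measure on $\R^N$. The mass of a measure $\lambda$ is denoted by $|\lambda|$, and its potential by
\[
U^\lambda(x)=\int K(x,y)\,d\lambda(y).
\]
Potentials are lower semicontinuous by Fatou's lemma, and $\int U^\lambda d\tau=\int U^\tau d\lambda$ by Tonelli's theorem.

Let $E\subset\R^N$ be a compact set whose minimal energy
\[
W=\inf\Big\{\int U^\lambda d\lambda:\ \supp\lambda\subset E,\ |\lambda|=1\Big\}
\]
is finite. In particular, $E$ is infinite. Let $\mu$ be the equilibrium measure of $E$, that is, the unique minimizer \cite[Chapter II]{L}. For a compact set $A$ write $d_A(x)=\max_{c\in A}|x-c|$. For $m\ge2$ put
\[
D_m=\min_{c_1,\dots,c_m\in E}\int\min_{1\le j\le m}K(x,c_j)\,d\mu(x).
\]
The minimum is attained, by Fatou's lemma and compactness.

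\begin{thm}\label{main}
Let $m\ge2$, let $\nu_1,\dots,\nu_m$ be measures, and let $\nu=\nu_1+\dots+\nu_m$. Then
\begin{equation}\label{mult}
\sum_{j=1}^m\inf_E U^{\nu_j}\ \ge\ \frac{D_m}{W}\,\inf_E U^\nu .
\end{equation}
If $|\nu|=1$, then
\begin{equation}\label{add}
\sum_{j=1}^m\inf_E U^{\nu_j}\ \ge\ (D_m-W)+\inf_E U^\nu .
\end{equation}
For every $E$ and every $m\ge2$, neither $D_m/W$ nor $D_m-W$ can be replaced by a larger constant. Both inequalities remain true with $D_m$ replaced by $\int d_E^{-s}\,d\mu$, which does not depend on $m$.
\end{thm}

\paragraph{Previous results.}
The assertions about \eqref{add}, for compactly supported $\nu_j$, are the main theorem of Pritsker, Saff and Wise \cite[Theorem 2.3]{PSW}. Their constants are $C_E(\alpha,m)=D_m-W$ and $C_E(\alpha)=\int d_E^{-s}d\mu-W$. Their theorem follows work of Boyd \cite{B} and Pritsker \cite{P1} on products of polynomials, of Pritsker and Saff \cite{PS} on logarithmic potentials, and of Pritsker \cite{P2} on Green potentials.

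The proof in \cite{PSW} is the only earlier proof I know. It has four parts.
\begin{enumerate}
\item The function $d_A^{-s}$ is represented as a potential on all of $\R^N$, by the theory of $\alpha$-superharmonic functions and the Riesz decomposition theorem.
\item The representing measure is shown to have mass one, by estimates with the explicit equilibrium measures of large balls. The cases $\alpha=2$ and $\alpha<2$ are separate.
\item The domination principle gives a lower bound for $U^\nu$ outside $E$. This is needed because the representing measure is not carried by $E$.
\item Sharpness for general $E$ is deduced from the asymptotics of Fekete points and of their potentials.
\end{enumerate}

\paragraph{What is new.}
The contribution of this note is the proof in Sections 2 and 3. We do not represent $d_A^{-s}$ as a potential. We only find a measure $\sigma$ \emph{on $E$} whose potential is at most $d_A^{-s}$ and has the same $\mu$-integral. This $\sigma$ comes from minimizing energy for a rescaled kernel. Since it lives on $E$, no bound for $U^\nu$ outside $E$ is needed. Its mass cancels, so it is never computed. The same minimization lemma, applied to a truncated kernel, gives sharpness. No exceptional sets of capacity zero occur.

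Inequality \eqref{mult} implies \eqref{add} and is not stated in \cite{PSW}. Section 4, which is not needed for Theorem \ref{main}, recovers the representation theorem of \cite{PSW} as a corollary.

\paragraph{What is used.}
Apart from the uniqueness of $\mu$, which the statement already presupposes, we use one fact from potential theory. It is Frostman's maximum principle \cite{Fr}, \cite[Theorem 1.10]{L}:
\begin{quote}
(MP) \emph{If $\lambda$ has compact support and $U^\lambda\le M$ on $\supp\lambda$ for a constant $M>0$, then $U^\lambda\le M$ on $\R^N$.}
\end{quote}
This principle also underlies Frostman's theorem as used in \cite{PSW}. Its short standard proof is recalled in the appendix.

The individual techniques below are classical. Lemma \ref{var} is the variational argument of Gauss and Frostman; see Fuglede \cite{Fu1,Fu2} for general kernels and weights. The use of inversion for these kernels is due to M.~Riesz \cite{R}. From \cite{PSW} we keep the reduction to a farthest distance function, the pairing of $U^\nu$ with an auxiliary measure, and the splitting of a measure according to farthest points.

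\section{Three lemmas}

For a kernel $k$ on $E\times E$, write $k\rho(x)=\int k(x,y)\,d\rho(y)$ and $I_k(\rho)=\int k\rho\,d\rho$.

\begin{lem}\label{var}
Let $k:E\times E\to(0,\infty]$ be symmetric and lower semicontinuous. Suppose that the infimum $w$ of $I_k$ over probability measures on $E$ is finite. Then it is attained, $w>0$, and every minimizer $\rho$ satisfies
\begin{itemize}
\item[\rm(i)] $\int k\rho\,d\lambda\ge w|\lambda|$ for every measure $\lambda$ on $E$ with $I_k(\lambda)<\infty$;
\item[\rm(ii)] $k\rho\le w$ on $\supp\rho$.
\end{itemize}
\end{lem}

\begin{proof}
The functional $I_k$ is positive and lower semicontinuous on the weak$^*$ compact set of probability measures on $E$. So $\rho$ exists and $w>0$.

In (i) we may assume that $|\lambda|=1$ and that $b=\int k\rho\,d\lambda$ is finite. For $\rho_t=(1-t)\rho+t\lambda$ we have
\[
I_k(\rho_t)=w+2t(b-w)+O(t^2).
\]
Taking $t>0$ small gives $b\ge w$.

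If (ii) fails, the relatively open set $G=\{k\rho>w\}$ has $\rho(G)>0$. Take $\lambda=\rho|_G/\rho(G)$, so that $I_k(\lambda)<\infty$ and $w<b<\infty$. For small $t<0$, $\rho_t$ is still a probability measure, and $I_k(\rho_t)<w$. This is a contradiction.
\end{proof}

For $k=K$, part (ii) and (MP) give the familiar bound
\begin{equation}\label{frost}
U^\mu\le W\quad\text{on }\R^N.
\end{equation}
The next lemma is (MP) after a change of variables.

\begin{lem}\label{inv}
Let $c\in\R^N$, and let $\sigma$ be a compactly supported measure without atoms. If $U^\sigma\le K(\cdot,c)$ on $\supp\sigma$, then $U^\sigma\le K(\cdot,c)$ on $\R^N$.
\end{lem}

\begin{proof}
We may take $c=0$. Suppose first that $0\notin\supp\sigma$. The inversion $x^*=x/|x|^2$ satisfies $|x^*-y^*|=|x-y|/(|x||y|)$. Let $\tau$ be the image of $|y|^{-s}d\sigma(y)$ under this map. It has compact support $(\supp\sigma)^*$, and
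\[
U^\tau(x^*)=|x|^sU^\sigma(x)\qquad(x\ne0).
\]
Thus $U^\tau\le1$ on $\supp\tau$, and hence everywhere by (MP). This is the claim for $x\neq0$, and the claim is trivial for $x=0$. In general, apply this case to the restriction of $\sigma$ to $\{|y|\ge\varepsilon\}$, let $\varepsilon\downarrow0$, and use monotone convergence.
\end{proof}

\begin{lem}\label{test}
Let $A\subset\R^N$ be compact with at least two points, and let $f=d_A^{-s}=\min_{c\in A}K(\cdot,c)$. There is a measure $\sigma$ on $E$ such that
\[
U^\sigma\le f\ \text{ on }\R^N
\qquad\text{and}\qquad
\int U^\sigma d\lambda=\int f\,d\lambda
\]
for every measure $\lambda$ on $E$ with $I_K(\lambda)<\infty$.
\end{lem}

\begin{proof}
Since $d_A$ is continuous and $d_A\ge\frac12\diam A>0$, the function $f$ is positive, finite and continuous. Hence the kernel
\[
k(x,y)=\frac{K(x,y)}{f(x)f(y)}
\]
is comparable to $K$ on $E\times E$, and Lemma \ref{var} applies to it. With $\rho$ and $w$ from that lemma, put $d\sigma=d\rho/(wf)$. Then $U^\sigma=f\cdot k\rho/w$ on $E$.

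By (ii), $U^\sigma\le f$ on $\supp\sigma$. In particular, $\sigma$ has no atoms. Lemma \ref{inv}, applied to each $c\in A$, gives $U^\sigma\le f$ on $\R^N$. Finally, $I_k(f\lambda)=I_K(\lambda)<\infty$, so (i) applied to $f\lambda$ gives $\int U^\sigma d\lambda\ge\int f\,d\lambda$. Equality follows from $U^\sigma\le f$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\paragraph{The inequalities.}
Let $a=\inf_EU^\nu$. By lower semicontinuity, $U^{\nu_j}$ attains its infimum over $E$ at a point $c_j$. Let $A=\{c_1,\dots,c_m\}$; if these points all coincide, add one more point of $E$. Then $A$ has at least $2$ and at most $m$ points. Take $f$ and $\sigma$ from Lemma \ref{test}. Since $K(\cdot,c_j)\ge f\ge U^\sigma$ everywhere and $\sigma$ lives on $E$,
\[
\sum_{j=1}^m\inf_EU^{\nu_j}=\sum_{j=1}^m\int K(x,c_j)\,d\nu_j(x)\ \ge\ \int U^\sigma d\nu=\int U^\nu d\sigma\ \ge\ a|\sigma| .
\]
By \eqref{frost},
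\[
W|\sigma|\ \ge\ \int U^\mu d\sigma=\int U^\sigma d\mu=\int f\,d\mu\ \ge\ D_m .
\]
These two lines prove \eqref{mult}.

Now let $|\nu|=1$. By \eqref{frost}, $a\le\int U^\nu d\mu=\int U^\mu d\nu\le W$ and $D_m\le U^\mu(c_1)\le W$. Therefore
\[
\frac{D_m}{W}\,a-(D_m-W+a)=\frac{(W-a)(W-D_m)}{W}\ \ge\ 0,
\]
and \eqref{add} follows from \eqref{mult}. The versions independent of $m$ follow from the obvious bound $D_m\ge\int d_E^{-s}d\mu$.

\paragraph{Sharpness.}
Apply Lemma \ref{var} to the continuous kernel $K_n=\min(K,n)$. Let $\mu_n$ be a minimizer and $w_n$ its energy, so that $w_n\le w_{n+1}\le W$. Point masses have finite $K_n$-energy, so (i) with $\lambda=\delta_x$ gives
\begin{equation}\label{low}
U^{\mu_n}(x)\ge K_n\mu_n(x)\ge w_n\qquad\text{for \emph{every} }x\in E.
\end{equation}
Pass to a subsequence along which $\mu_n$ converges weak$^*$ to a probability measure $\mu'$. For each fixed $\ell$,
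\[
I_{K_\ell}(\mu')=\lim_n I_{K_\ell}(\mu_n)\le\lim_n w_n\le W.
\]
Letting $\ell\to\infty$ gives $W\le I_K(\mu')\le\lim_n w_n\le W$. Hence $w_n\to W$ and $\mu'=\mu$.

Choose $c_1,\dots,c_m\in E$ attaining $D_m$. We may assume that they are not all equal, since replacing a repeated point by a new one cannot increase the integrand. Then $f=\min_jK(\cdot,c_j)$ is finite and continuous. Partition $E$ into Borel sets $S_1,\dots,S_m$ with $f=K(\cdot,c_j)$ on $S_j$, and put $\nu_{j,n}=\mu_n|_{S_j}$. These measures sum to the probability measure $\mu_n$, and
\[
\sum_{j=1}^m\inf_EU^{\nu_{j,n}}\le\sum_{j=1}^mU^{\nu_{j,n}}(c_j)=\int f\,d\mu_n\longrightarrow D_m .
\]
On the other hand, $\inf_EU^{\mu_n}\ge w_n\to W$ by \eqref{low}. So no constant larger than $D_m/W$ works in \eqref{mult}, and none larger than $D_m-W$ works in \eqref{add}.

If all $m$ measures are required to be nonzero, use $(1-\frac1n)\nu_{j,n}+\frac1{mn}\mu$ instead. By \eqref{frost}, the two bounds have the same limits. \qed

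\section{The representation theorem as a corollary}

The main tool of \cite{PSW}, their Theorem 2.2, was not used above. It follows from Lemma \ref{test} by letting $E$ grow.

\begin{cor}
If $A\subset\R^N$ is compact and has at least two points, there is a unique probability measure $\sigma$ with $U^\sigma=d_A^{-s}$ on $\R^N$.
\end{cor}

\begin{proof}
Let $f=d_A^{-s}$, let $\beta$ be normalized Lebesgue measure on the unit ball, and let $u=U^\beta$. Since $s<N$, the function $u$ is finite, positive and continuous. Also $|z|^su(z)\to1$ as $|z|\to\infty$, so $u(z)\le C|z|^{-s}$ for some $C$. Normalized Lebesgue measure on the ball $B(x,r)$ has potential $y\mapsto r^{-s}u((y-x)/r)$, and so has finite energy.

Let $\sigma_n$ be given by Lemma \ref{test} for $E=\{|x|\le n\}$. Multiplying $U^{\sigma_n}(x)\le f(x)$ by $|x|^s$ and letting $|x|\to\infty$ gives $|\sigma_n|\le1$. Hence a subsequence converges to a measure $\sigma$ against all continuous functions vanishing at infinity. For all $x$ and all $r>0$,
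\begin{equation}\label{avg}
\int r^{-s}u\Big(\frac{y-x}{r}\Big)\,d\sigma(y)=\int f(x+rz)\,d\beta(z),
\end{equation}
because, by Lemma \ref{test}, this holds with $\sigma_n$ in place of $\sigma$ when $n\ge|x|+r$.

Let $r\to0$ in \eqref{avg}. The right side tends to $f(x)$. The integrand on the left tends to $K(x,y)$ and is at most $CK(x,y)$. Fatou's lemma shows that $U^\sigma(x)<\infty$, and dominated convergence then gives $U^\sigma(x)=f(x)$.

Next fix $x\in A$, multiply \eqref{avg} by $r^s$, and let $r\to\infty$. Since $r|z|\le d_A(x+rz)\le r|z|+\diam A$, dominated convergence gives $u(0)|\sigma|=\int|z|^{-s}d\beta(z)=u(0)$. So $|\sigma|=1$.

Uniqueness is the classical fact that a finite measure is determined by its Riesz potential \cite[Chapter I]{L}.
\end{proof}

\section*{Appendix: the standard proof of (MP)}

Let $\lambda\ne0$ and suppose $U^\lambda\le M$ on the compact set $S=\supp\lambda$. At each $z\in S$ the potential is finite, so
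\[
h_r(z)=\int_{|z-y|<r}K(z,y)\,d\lambda(y)
\]
decreases to $0$ as $r\downarrow0$. Let $0<\varepsilon<|\lambda|$. By Egorov's theorem, the convergence is uniform on a compact set $F\subset S$ with $\lambda(S\setminus F)<\varepsilon$. Put $\tau=\lambda|_F$.

Let $x\notin F$, let $z\in F$ be a point nearest to $x$, and suppose $\delta=|x-z|<r$. Every $y\in F$ satisfies $|x-y|\ge\frac12|z-y|$. If $|z-y|\ge r$, then also $|x-y|\ge(1-\delta/r)|z-y|$. Hence
\[
U^\tau(x)\le2^s\sup_Fh_r+(1-\delta/r)^{-s}M .
\]
Letting $\delta\to0$ and then $r\to0$ shows that $\limsup U^\tau(x)\le M$ as $x$ approaches $F$.

Outside $F$ the function $U^\tau$ is smooth and subharmonic, because $\Delta|x|^{-s}=s(2-\alpha)|x|^{-s-2}\ge0$ for $x\neq0$. It tends to $0$ at infinity. By the maximum principle for the Laplacian, $U^\tau\le M$ outside $F$. Thus for $x\notin S$ we have $U^\lambda(x)\le M+\varepsilon\operatorname{dist}(x,S)^{-s}$. Let $\varepsilon\to0$. \qed

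\end{document}
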